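\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\tp}{\intercal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\textbf{Duality for stochastic control with discretely rebalanced penalties: a sharp error bound and the gap in Uncertain Volatility Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

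\begin{abstract}
We strengthen the duality theorem of Henry-Labord\`ere, Litterer and Ren \cite{HLR}. The data may be unbounded and path dependent, and the integrand of the penalty may be frozen on a grid of mesh $\delta$. For Lipschitz data, the dual value over a finite set $\cD$ of controls then exceeds the true value by at most $C\sqrt{\delta\log|\cD|}$, and this order is optimal. If the penalty is rebalanced a fixed number of times per control step, as in the algorithm of \cite{HLR}, the duality fails in general. For the Markovian Euler scheme we identify the limit in this regime, and we show that a second order penalty removes the gap.
\end{abstract}

\section{Introduction}

High-dimensional stochastic control problems are usually solved by simulation. Simulating any candidate control gives a lower bound for the value, and a matching upper bound is needed to judge the candidate. Dual methods provide such bounds. They allow the controller to see the whole path of the noise, and charge a martingale penalty for the use of this information.

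\bigskip

The idea goes back to Davis \& Burstein \cite{DB} for diffusions with controlled drift, and to Rogers \cite{R} and Brown, Smith \& Sun \cite{BSS} in discrete time; see also Ye \& Zhou \cite{YZ} and Diehl, Friz \& Gassiat \cite{DFG}. Henry-Labord\`ere, Litterer \& Ren \cite{HLR} treated controlled volatility by maximizing pathwise over a finite set $\cD_h$ of controls with time step $h$. Their main result \cite[Theorem 2.6]{HLR} is that the dual values $v^h$ converge to the value $u_0$ for bounded Markovian data with H\"older continuous coefficients. Rates follow from the work on piecewise constant controls of Krylov \cite{K-pc} and Jakobsen, Picarelli \& Reisinger \cite{JPR}. Recently, Bank \& de Feo \cite{BdF} obtained a duality over all admissible controls whenever the value is an infimum of smooth supersolutions, and Bank, Dause, de Feo \& Friz \cite{BDFF} extended it to random coefficients. For the uncertain volatility model, Abbas-Turki et al.\ \cite{A2} gave a dual representation in terms of matrix-valued fields.

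\bigskip

The penalty in \cite{HLR,BdF,BDFF} is a stochastic integral whose integrand is rebalanced continuously. In computations it is replaced by a Riemann sum, see \cite[Section 4.1]{HLR}, \cite{YZ} and \cite{A1}. The duality theorems do not cover this step, because the error of the sum appears inside a maximum over exponentially many anticipating controls. In the present paper we prove the duality with the integrand frozen on a partition $\Pi$. For Lipschitz data the corresponding dual value $v^{h,\Pi}$ satisfies
\[
u_0^h\le v^h\le v^{h,\Pi}\le u_0+C\sqrt{|\Pi|\log|\cD_h|}
\]
as soon as the square root is small, where $u_0^h\to u_0$ is the value over adapted piecewise constant controls. The last term cannot be improved. The coefficients may be path dependent, unbounded, degenerate and merely measurable in time. One would like to take for $\Pi$ the grid of the controls, as the algorithm of \cite{HLR} does, and we show that this is in general impossible. For an option studied in \cite{HLR}, whose price is $11.25$, the lower limit of the dual values is then at least $11.74$, whatever the penalty.

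\bigskip

The proof of the main bound uses no PDE, and combines three known devices. The first is a minimax argument, as in the scaling limits of super-replication prices of Kusuoka \cite{Ku} and Bank, Dolinsky \& Perkki\"o \cite{BDP}, where an enlarged set of volatilities also appears in the limit. The second is the entropy bound for the drift created by additional information, due to F\"ollmer \cite{F} and Yor \cite{Y}. Acciaio, Backhoff-Veraguas \& Zalashko \cite{ABZ} bound the value of information by the total variation of this drift. In our problem the total variation may blow up, and we must exploit cancellations. For this we use the third device, a resampling of the kind employed by Brunick \& Shreve \cite{BS}, which turns the drift into a discrete martingale.

\bigskip

The paper is organized as follows. Section \ref{sec:2} contains the main duality result. In Section \ref{sec:3} we discretize the diffusion as well, in the Markovian setting of \cite{HLR}, and find the limit of the dual values for every number of rebalancing dates per control step. Section \ref{sec:4} gives two examples. The first shows that our bounds are optimal, and the second concerns the uncertain volatility model.

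\section{Duality result with discrete rebalancing}\label{sec:2}

\subsection{Notations}

Fix $T>0$, $d,m\in\mathbb N$ and $x_0\in\R^d$. Let $\Omega:=C([0,T],\R^d)$, $\|\omega\|_t:=\sup_{s\le t}|\omega_s|$ and $\|\omega\|:=\|\omega\|_T$. A function of $(t,\omega)$ is non-anticipative if it depends on $\omega$ only through $\omega_{\cdot\wedge t}$. Let $B$ be the canonical process on the $m$-dimensional Wiener space $(\Omega^m,\PP_0)$, with filtration $(\mathcal F_t)$. We write $\E$ for the expectation under $\PP_0$.

The control set $A$ is a compact subset of a Euclidean space. For $h>0$ we fix a partition $\{t_i\}$ of $[0,T]$ with mesh at most $h$, and a finite set $N^h\subset A$ such that every point of $A$ is within distance $h$ of $N^h$. To exclude a trivial case we assume $|N^h|\ge2$. The penalty has its own partition $\Pi=\{0=s_0<\dots<s_\ell=T\}$, with intervals $J_j:=[s_j,s_{j+1})$ and mesh $|\Pi|$. We use the following sets:
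\begin{itemize}
\item $\cA$, the progressively measurable processes with values in $A$;
\item $\cD_h$, the finite set of functions $[0,T)\to N^h$ which are constant on each $[t_i,t_{i+1})$;
\item $\cA_h$, the elements of $\cA$ with paths in $\cD_h$;
\item $\cU$, the bounded Borel non-anticipative functions $\varphi:[0,T]\times\Omega\to\R^d$;
\item $\cU_\Pi$, the $\varphi\in\cU$ such that $\varphi_t=\varphi_{s_j}$ for all $j$ and $t\in J_j$.
\end{itemize}
The constant $C$ may vary from one occurrence to the next. It never depends on $h$ or $\Pi$.

\subsection{The path-dependent case}

For $\alpha\in\cA$ let $X^\alpha$ solve
\[
X^\alpha=x_0+\int_0^\cdot\mu(t,\alpha_t,X^\alpha)dt+\int_0^\cdot\sigma(t,\alpha_t,X^\alpha)dB_t .
\]
We consider $u_0:=\sup_{\alpha\in\cA}\E[F(\alpha,X^\alpha)]$ and $u^h_0:=\sup_{\alpha\in\cA_h}\E[F(\alpha,X^\alpha)]$, where
\[
F(\alpha,\omega):=\int_0^TR_t(\alpha,\omega)f(t,\alpha_t,\omega)dt+R_T(\alpha,\omega)g(\omega),\qquad
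R_t(\alpha,\omega):=e^{-\int_0^tr(s,\alpha_s,\omega)ds}.
\]

\begin{assum}\label{ass:main}
The functions $\mu,\sigma,f,r$ on $[0,T]\times A\times\Omega$, with values in $\R^d,\R^{d\times m},\R,\R$, are Borel, non-anticipative and continuous on $A\times\Omega$ for each $t$. The function $g:\Omega\to\R$ is continuous. For some $L>0$ and $p\ge1$,
\begin{itemize}
\item $\mu,\sigma$ are $L$-Lipschitz in $\omega$, and bounded by $L$ at $\omega=0$;
\item $|r|\le L$ and $|f|+|g|\le L(1+\|\omega\|)^p$.
\end{itemize}
\end{assum}

\begin{rem}
This covers the settings of Theorem 2.6, Corollary 2.7 and Theorem 3.9 in \cite{HLR}. It also covers the uncertain volatility model, whose coefficients are unbounded. By the usual estimates, $\sup_\alpha\E\|X^\alpha\|^q<\infty$ for all $q\ge1$, and the laws of the $X^\alpha$ are tight.
\end{rem}

For $a\in\cD_h$ and $\varphi\in\cU$ define the penalty
\[
M^{a,\varphi}:=\int_0^TR_t(a,X^a)\,\varphi_t(X^a)^\tp\sigma(t,a_t,X^a)dB_t ,
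\]
and the dual value
\begin{equation}\label{def:v}
v^{h,\Pi}:=\inf_{\varphi\in\cU_\Pi}\E\Big[\max_{a\in\cD_h}\big\{F(a,X^a)-M^{a,\varphi}\big\}\Big].
\end{equation}
The dual value $v^h$ of \cite{HLR} is the same infimum over the larger class $\cU$. If $\mu=0$, $r=0$ and $\varphi\in\cU_\Pi$, the penalty is $\sum_j\varphi_{s_j}(X^a)\cdot(X^a_{s_{j+1}}-X^a_{s_j})$, which is the sum used in their algorithm. We start with a standard approximation lemma.

\begin{lem}\label{lem:lower}
Under Assumption \ref{ass:main}, $u_0^h\le v^h\le v^{h,\Pi}$ and $\lim_{h\to0}u_0^h=u_0$.
\end{lem}

\begin{proof}
For $\alpha\in\cA_h$ the variable $M^{\alpha,\varphi}$ is centered, and $(X^\alpha,M^{\alpha,\varphi})=(X^a,M^{a,\varphi})$ a.s.\ on $\{\alpha=a\}$. This gives the inequalities. Now let $\alpha\in\cA$. Approximate it in $L^2(dt\otimes\PP_0)$ by bounded continuous adapted processes, sample these at the times $t_i$, and take a nearest point in $N^h$. A diagonal choice gives $\alpha^h\in\cA_h$ with $\alpha^h\to\alpha$ in $L^2(dt\otimes\PP_0)$. By Gronwall's lemma and dominated convergence,
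\[
\E\|X^{\alpha^h}-X^\alpha\|^2\le C\,\E\int_0^T\big|(\mu,\sigma)(t,\alpha^h_t,X^\alpha)-(\mu,\sigma)(t,\alpha_t,X^\alpha)\big|^2dt\to0 .
\]
So the rewards converge in probability, and they are bounded in $L^2$.
\end{proof}

A \emph{selection} is a probability $\PP$ on $\cD_h\times\Omega^m$ with second marginal $\PP_0$. Its first coordinate $\bfa$ is a randomized control which may depend on the whole path of $B$.

\begin{lem}\label{lem:minimax}
Let $(F^a)_{a\in\cD_h}$ be $\PP_0$-integrable, and let $\mathcal M$ be a linear space of families $(M^a)_{a\in\cD_h}$ of integrable centered variables. Call a selection $\PP$ feasible if $\E^\PP[M^\bfa]=0$ for all $M\in\mathcal M$. Then
\[
\inf_{M\in\mathcal M}\E\Big[\max_{a\in\cD_h}(F^a-M^a)\Big]=\max_{\PP\text{ feasible}}\E^\PP[F^\bfa].
\]
\end{lem}

\begin{proof}
Writing $\PP(\{a\}\times\cdot)=\varrho^a\PP_0$ identifies the selections with the families $\varrho^a\ge0$ such that $\sum_a\varrho^a=1$. These form a convex weak-$*$ compact subset of $L^\infty(\PP_0)^{\cD_h}$. The left hand side equals $\inf_M\max_\varrho\sum_a\E[\varrho^a(F^a-M^a)]$. The objective is affine and continuous in each variable, so Sion's theorem \cite{S} exchanges the two operations. The infimum over $M$ is $-\infty$ unless the selection is feasible.
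\end{proof}

We can now state our main result.

\begin{thm}\label{thm:main}
Suppose Assumption \ref{ass:main} holds, and set $\kappa:=\sqrt{|\Pi|\log|\cD_h|}$. There exist $\kappa_0>0$ and a function $\varpi$ with $\varpi(0+)=0$, both independent of $h$ and $\Pi$, such that
\begin{equation}\label{eq:main}
u_0^h\le v^h\le v^{h,\Pi}\le u_0+\varpi(\kappa)\qquad\text{whenever }\kappa\le\kappa_0 .
\end{equation}
In particular $v^h\le u_0$ and $\lim_{h\to0}v^h=u_0$. Moreover,
\[
\lim_{h\to0}v^{h,\Pi_h}=u_0\qquad\text{whenever }|\Pi_h|\log|\cD_h|\to0 .
\]
Suppose in addition that, for some $\theta\in(0,1]$, each $\psi\in\{f(t,b,\cdot),r(t,b,\cdot),g\}$ satisfies
\begin{equation}\label{eq:holder}
|\psi(\omega)-\psi(\omega')|\le L(1+\|\omega\|+\|\omega'\|)^p\|\omega-\omega'\|^\theta .
\end{equation}
Then one can take $\varpi(\kappa)=C\kappa^\theta$, with $C$ and $\kappa_0$ depending only on $L,p,T,x_0,d,m$.
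\end{thm}

\begin{proof}
The limits follow from \eqref{eq:main} and Lemma \ref{lem:lower}, and $v^h\le u_0$ follows by letting $|\Pi|\to0$. So we only need the last inequality in \eqref{eq:main}. By Lemma \ref{lem:minimax} there is a feasible selection $\PP$ with
\[
v^{h,\Pi}=\E^\PP[F(\bfa,X)],\qquad X:=X^\bfa .
\]
Write $D:=|\cD_h|\ge2$, $q:=4p$, $R_t:=R_t(\bfa,X)$, $\sigma_t:=\sigma(t,\bfa_t,X)$, and let $\cX_j$ be the $\sigma$-field generated by $X_{\cdot\wedge s_j}$. We have the crude bound
\begin{equation}\label{eq:crude}
\E^\PP(1+\|X\|)^{2q}\le\sum_{a\in\cD_h}\E(1+\|X^a\|)^{2q}\le CD .
\end{equation}

\emph{Step 1: the drift created by the selection.} For $a$ with $\lambda_a:=\PP[\bfa=a]>0$, let $\PP_a$ be the law of $B$ given $\bfa=a$. Its density process $Z^a$ with respect to $\PP_0$ is bounded by $1/\lambda_a$, and has the form $1+\int_0^\cdot\zeta^a\cdot dB$. Under $\PP_a$ it is strictly positive. Put $\beta:=\zeta^\bfa/Z^\bfa$ and $\Xi:=\int_0^T|\beta_t|^2dt$. By Girsanov's theorem, $W:=B-\int_0^\cdot\beta_tdt$ is a $\PP$-Brownian motion in the filtration $(\mathcal G_t)$ obtained by adding $\bfa$ to $(\mathcal F_t)$ at time $0$. Thus
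\begin{equation}\label{eq:sdeP}
dX_t=\mu(t,\bfa_t,X)dt+\sigma_tdW_t+\sigma_t\beta_tdt .
\end{equation}
Since $\log Z^\bfa_T=\int_0^T\beta\cdot dW+\frac12\Xi$, we have
\[
\lambda_\bfa^{1/2}e^{\Xi/8}\le(Z_T^\bfa)^{-1/2}e^{\Xi/8}=\exp\Big(-\frac12\int_0^T\beta\cdot dW-\frac18\Xi\Big).
\]
The right hand side is a stochastic exponential, so its mean under each $\PP_a$ is at most one. Hence
\begin{equation}\label{eq:exp}
\E^\PP\big[e^{\Xi/8}\big]\le\sum_a\lambda_a^{1/2}\le D^{1/2}.
\end{equation}
Let $\PP'$ be the probability proportional to $(1+\|X\|)^q\,\PP$. The normalizing constant is at least one, so \eqref{eq:crude}, \eqref{eq:exp} and the Cauchy--Schwarz inequality give $\E^{\PP'}[e^{\Xi/16}]\le CD^{3/4}$. Therefore $(\Xi-12\log D)^+$ has bounded moments under $\PP'$, and
\begin{equation}\label{eq:energy}
\E^\PP\big[(1+\|X\|)^q\,\Xi^{q/2}\big]\le C(\log D)^{q/2}\,\E^\PP(1+\|X\|)^q .
\end{equation}
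Finally, $\int_0^\cdot R_t\sigma_tdW_t$ is a true martingale by \eqref{eq:crude}. Testing feasibility with integrands supported on $J_j$, we obtain
\begin{equation}\label{eq:constraint}
\E^\PP\Big[\int_{J_j}R_t\sigma_t\beta_tdt\,\Big|\,\cX_j\Big]=0,\qquad 0\le j<\ell .
\end{equation}

\emph{Step 2: resampling.} The conditioning in \eqref{eq:constraint} is on the past of $X$ only. We therefore build a copy of the system in which all other information is forgotten at each date $s_j$. Let $Y_j$ consist of $\bfa$ and of the increment processes of $X$, $W$ and $\int_0^\cdot\beta_tdt$ on $[s_j,s_{j+1}]$. Let $K_j(x,dy)$ be a regular conditional law of $Y_j$ given $X_{\cdot\wedge s_j}=x$, under the probability proportional to $R_{s_j}\PP$.

On a new space with probability $\Q$, start from $\bar X_0=x_0$. Given $\bar Y_0,\dots,\bar Y_{j-1}$, draw $\bar Y_j$ with law $K_j(\bar X_{\cdot\wedge s_j},\cdot)$, and use its increments to continue $\bar X$, $\bar W$ and $\int_0^\cdot\bar\beta_tdt$ up to $s_{j+1}$. Let $\bar\bfa^j\in\cD_h$ be the first component of $\bar Y_j$. Set $\bar\alpha_t:=\bar\bfa^j_t$ on $J_j$, $\bar R_t:=R_t(\bar\alpha,\bar X)$ and $\bar\sigma_t:=\sigma(t,\bar\alpha_t,\bar X)$. We claim that, for all Borel $\Psi\ge0$,
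\begin{equation}\label{eq:mimic}
\E^\Q\big[\bar R_{s_j}\Psi(\bar X_{\cdot\wedge s_j},\bar Y_j)\big]=\E^\PP\big[R_{s_j}\Psi(X_{\cdot\wedge s_j},Y_j)\big].
\end{equation}
This is clear for $j=0$. Both $X_{\cdot\wedge s_{j+1}}$ and $R_{s_{j+1}}/R_{s_j}$ are functions of $(X_{\cdot\wedge s_j},Y_j)$, and the same functions give the barred variables. So \eqref{eq:mimic} for $j$ implies \eqref{eq:mimic} for $j+1$ when $\Psi$ depends only on its first argument. Integrating against $K_{j+1}$ gives the general case.

Applying \eqref{eq:mimic} to the running reward on each $J_j$, and to the terminal reward, we get
\begin{equation}\label{eq:value}
v^{h,\Pi}=\E^\Q[F(\bar\alpha,\bar X)].
\end{equation}
Also, the laws of $(\bar X_{\cdot\wedge s_j},\bar Y_j)$ and $(X_{\cdot\wedge s_j},Y_j)$ are \emph{comparable}, in the sense that each is at most $e^{2LT}$ times the other. Taking $j=\ell-1$, so are the laws of $\bar X$ and $X$.

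The variables $R_{s_j}$ and $X_{\cdot\wedge s_j}$ are $\mathcal G_{s_j}$-measurable. Hence, for almost every $x$, the reweighting and conditioning that define $K_j(x,\cdot)$ preserve both the $(\mathcal G_t)$-Brownian property of $W$ after $s_j$ and equation \eqref{eq:sdeP} on $J_j$. By comparability, $\bar X_{\cdot\wedge s_j}$ a.s.\ avoids the exceptional $x$. It follows that $\bar W$ is a Brownian motion in the filtration which, at time $t\in J_j$, is generated by $\bar Y_0,\dots,\bar Y_{j-1}$, $\bar\bfa^j$ and the paths in $\bar Y_j$ up to $t$. In this filtration,
\begin{equation}\label{eq:sdeQ}
\bar X=x_0+\int_0^\cdot\mu(t,\bar\alpha_t,\bar X)dt+\int_0^\cdot\sigma(t,\bar\alpha_t,\bar X)d\bar W_t+\Lambda,\qquad\Lambda:=\int_0^\cdot\bar\sigma_t\bar\beta_tdt .
\end{equation}

\emph{Step 3: the perturbation $\Lambda$ is small.} Let $\tilde\Lambda:=\int_0^\cdot\bar R_td\Lambda_t$. Since $r$ is bounded, integration by parts gives $\|\Lambda\|\le C\|\tilde\Lambda\|$. Write $\int_{J_j}R_t\sigma_t\beta_tdt=R_{s_j}G_j(X_{\cdot\wedge s_j},Y_j)$. Then \eqref{eq:constraint} says that $\int G_j(x,y)K_j(x,dy)=0$ for almost every $x$. As
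\[
\tilde\Lambda_{s_{j+1}}-\tilde\Lambda_{s_j}=\bar R_{s_j}G_j(\bar X_{\cdot\wedge s_j},\bar Y_j),
\]
the sequence $(\tilde\Lambda_{s_j})_j$ is a $\Q$-martingale with respect to the $\sigma$-fields generated by $\bar Y_0,\dots,\bar Y_{j-1}$.

Put $V_j:=\int_{J_j}|\sigma_t\beta_t|dt$ and define $\bar V_j$ likewise. The oscillation of $\tilde\Lambda$ on $J_j$ is at most $C\bar V_j$. By construction, $\E^\Q[\bar V_j^2|\bar Y_0,\dots,\bar Y_{j-1}]=c_j(\bar X)$, where the function $c_j$ is determined by
\[
c_j(X)=\frac{\E^\PP[R_{s_j}V_j^2|\cX_j]}{\E^\PP[R_{s_j}|\cX_j]}\le C\,\E^\PP[V_j^2|\cX_j].
\]
We use two classical inequalities from \cite{Bu}. The first bounds the $q$-th moment of the maximum of a martingale with differences $d_j$ by $C\E(\sum_j\E_j|d_j|^2)^{q/2}+C\sum_j\E|d_j|^q$, where $\E_j$ is the conditional expectation given the past. The second is $\E(\sum_j\E_jz_j)^{q/2}\le C\E(\sum_jz_j)^{q/2}$ for arbitrary variables $z_j\ge0$. Using the first under $\Q$, then comparability, and then the second under $\PP$, we find
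\begin{align*}
\E^\Q\|\Lambda\|^q&\le C\,\E^\Q\Big(\sum_jc_j(\bar X)\Big)^{q/2}+C\sum_j\E^\Q\bar V_j^q\\
&\le C\,\E^\PP\Big(\sum_j\E^\PP[V_j^2|\cX_j]\Big)^{q/2}+C\sum_j\E^\PP V_j^q
\;\le\; C\,\E^\PP\Big(\sum_jV_j^2\Big)^{q/2}.
\end{align*}
By the Cauchy--Schwarz inequality, $\sum_jV_j^2\le C|\Pi|(1+\|X\|)^2\,\Xi$. With \eqref{eq:energy} and comparability, this yields
\begin{equation}\label{eq:Lambda}
\E^\Q\|\Lambda\|^q\le C\kappa^q\,\E^\Q(1+\|\bar X\|)^q .
\end{equation}

\emph{Step 4: comparison with an adapted control.} Let $X'$ solve \eqref{eq:sdeQ} with the same $\bar\alpha$ and $\bar W$, but without $\Lambda$. Then $\E^\Q\|X'\|^q\le C$, and $e:=\E^\Q\|\bar X-X'\|^q$ is finite by \eqref{eq:crude}. The Burkholder--Davis--Gundy inequality, Gronwall's lemma and \eqref{eq:Lambda} give $e\le C\E^\Q\|\Lambda\|^q\le C\kappa^q(1+e)$. Choosing $\kappa_0$ small, we conclude that
\begin{equation}\label{eq:close}
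\E^\Q\|\bar X-X'\|^q\le C\kappa^q\qquad\text{for }\kappa\le\kappa_0 .
\end{equation}
The vector $(\bar\bfa^0,\dots,\bar\bfa^j,\bar W_{\cdot\wedge s_j})$ is independent of the increments of $\bar W$ after $s_j$. So the law of $(\bar\alpha,\bar W)$ can be realized with each $\bar\bfa^j$ a Borel function of $(\bar W_{\cdot\wedge s_j},U_0,\dots,U_j)$, where the $U_j$ are i.i.d.\ uniform and independent of $\bar W$. Given the $U_j$, the control belongs to $\cA$. Hence $\E^\Q[F(\bar\alpha,X')]\le u_0$, and by \eqref{eq:value}
\begin{equation}\label{eq:last}
v^{h,\Pi}-u_0\le\E^\Q\big|F(\bar\alpha,\bar X)-F(\bar\alpha,X')\big| .
\end{equation}
Under \eqref{eq:holder} the integrand is at most $C(1+\|\bar X\|+\|X'\|)^{2p}\|\bar X-X'\|^\theta$. The Cauchy--Schwarz inequality and \eqref{eq:close} then give the bound $C\kappa^\theta$.

In general, the integrand in \eqref{eq:last} is bounded in $L^2(\Q)$. For a compact $\mathcal K\subset\Omega$, let $w_{\mathcal K}(\varepsilon)$ be the supremum of $|F(\alpha,\omega)-F(\alpha,\omega')|$ over all control paths $\alpha$, all $\omega'\in\mathcal K$ and all $\omega$ with $\|\omega-\omega'\|\le\varepsilon$. By compactness of $A\times\mathcal K$ and dominated convergence in $t$, we have $w_{\mathcal K}(0+)=0$. By \eqref{eq:close} and Chebyshev's inequality, the right hand side of \eqref{eq:last} is at most
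\[
\varpi(\kappa):=\inf_{\mathcal K}\Big\{w_{\mathcal K}(\sqrt\kappa)+C\sqrt\kappa+C\sup_{\alpha\in\cA}\PP_0[X^\alpha\notin\mathcal K]^{1/2}\Big\},
\]
and $\varpi(0+)=0$ by tightness.
\end{proof}

\begin{rem}\label{rem:n}
Take a uniform control grid of step $h$, and $n$ equally spaced rebalancing dates in each step. Then $\kappa^2=Tn^{-1}\log|N^h|$. For a finite control set and Lipschitz data, the excess over $u_0$ is thus $O(n^{-1/2})$ uniformly in $h$. For nets of size polynomial in $1/h$, convergence holds as soon as $n/\log(1/h)\to\infty$. Section \ref{sec:sharp} shows that the order $\kappa$ is attained.
\end{rem}

\begin{rem}
As in \cite{HLR}, the dual value is guaranteed to dominate $u_0^h$ rather than $u_0$. Any bound on $u_0-u_0^h$, such as those of \cite{K-pc,JPR}, makes \eqref{eq:main} a two-sided estimate. Our proof shows that a good penalty exists, but does not construct it.
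\end{rem}

\section{Some extensions}\label{sec:3}

\subsection{The fully discrete Markovian case}

Theorem \ref{thm:main} does not determine the limit when $\kappa$ stays away from zero. We now find this limit for the Euler scheme, under the assumptions of \cite[Theorem 2.6]{HLR}. No restriction is placed on the size of $N^h$.

\begin{assum}\label{ass:markov}
The coefficients depend on $\omega$ only through $x=\omega_t$, and $g$ only through $x=\omega_T$. The functions $\mu,\sigma,f,r$ are bounded, continuous in the control, and uniformly $\theta$-H\"older in $(t,x)$ for some $\theta\in(0,1]$. Moreover, $\mu,\sigma$ are uniformly Lipschitz in $x$, and $g$ is bounded and continuous.
\end{assum}

Let $\Pi$ divide each $[t_i,t_{i+1}]$ into $n$ equal parts. Put $h_i:=t_{i+1}-t_i$, $\delta_j:=s_{j+1}-s_j$ and $\xi_j:=\delta_j^{-1/2}(B_{s_{j+1}}-B_{s_j})$. Given $a\in\cD_h$, define $X_0=x_0$, $R_0=1$ and
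\[
X_{j+1}=X_j+\mu_j\delta_j+\sigma_j\sqrt{\delta_j}\,\xi_j,\qquad R_{j+1}=R_je^{-r_j\delta_j},
\]
where $\mu_j,\sigma_j,f_j,r_j$ are the coefficients at $(s_j,a_{s_j},X_j)$. The reward and the penalty become
\[
\hat F^a:=\sum_jR_jf_j\delta_j+R_\ell\, g(X_\ell),\qquad
\hat M^{a,\varphi}:=\sum_jR_j\sqrt{\delta_j}\,\varphi_j(X_0,\dots,X_j)^\tp\sigma_j\xi_j ,
\]
with bounded Borel functions $\varphi_j$. We also consider the second order penalty
\[
\hat N^{a,\gamma}:=\frac12\sum_jR_j\delta_j\Tr\big(\gamma_j(X_0,\dots,X_j)\,\sigma_j(\xi_j\xi_j^\tp-I)\sigma_j^\tp\big),
\]
with bounded Borel matrix-valued $\gamma_j$; see \cite{ZYZ} for Taylor expansions of penalties in discrete time. Set
\[
\hat v^{h,n}:=\inf_\varphi\E\Big[\max_{a\in\cD_h}\{\hat F^a-\hat M^{a,\varphi}\}\Big],\qquad
\check v^{h,n}:=\inf_{\varphi,\gamma}\E\Big[\max_{a\in\cD_h}\{\hat F^a-\hat M^{a,\varphi}-\hat N^{a,\gamma}\}\Big].
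\]

The first order penalty does not charge for advance knowledge of the realized covariances
\[
S_i:=\frac1n\sum_{j:\,s_j\in[t_i,t_{i+1})}\xi_j\xi_j^\tp .
\]
These are i.i.d.\ with a Wishart law $\nu_n$ on the cone $\mathbb S^m_+$ of positive semi-definite matrices, and $\E|S_i-I|^2=m(m+1)/n$ in the Frobenius norm. Let $\nu_\infty$ be the unit mass at $I$. For $b\in A$ and $S\in\mathbb S^m_+$ put
\[
\cL^{b,S}\phi:=\partial_t\phi+\mu\cdot\partial_x\phi+\tfrac12\Tr(\sigma S\sigma^\tp\partial^2_{xx}\phi)-r\phi+f,
\]
with coefficients evaluated at $(t,b,x)$. The limit will be given by the equation
\begin{equation}\label{eq:hjb}
-\int\sup_{b\in A}\cL^{b,S}u\;\nu_n(dS)=0,\qquad u(T,\cdot)=g .
\end{equation}

This is again an HJB equation. Its control set is the compact metrizable set of probabilities $\lambda$ on $A\times\mathbb S^m_+$ with second marginal $\nu_n$, and its coefficients are
\begin{equation}\label{eq:coef}
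\int\mu\,d\lambda,\qquad\Big(\int\sigma S\sigma^\tp d\lambda\Big)^{1/2},\qquad\int f\,d\lambda,\qquad\int r\,d\lambda .
\end{equation}
They inherit the regularity in Assumption \ref{ass:markov}. For the square root, this follows from the Araki--Yamagami inequality \cite{AY}, which for matrix-valued $G,H\in L^2(\lambda)$ reads
\begin{equation}\label{eq:AY}
\Big|\Big(\int GG^\tp d\lambda\Big)^{1/2}-\Big(\int HH^\tp d\lambda\Big)^{1/2}\Big|^2\le2\int|G-H|^2d\lambda .
\end{equation}
Let $u^{(n)}$ be the value function of this control problem, and $u_0^{(n)}:=u^{(n)}(0,x_0)$. For bounded Lipschitz $g$ we use two known facts.
\begin{itemize}
\item[(F1)] $u^{(n)}$ is the unique bounded continuous viscosity solution of \eqref{eq:hjb}. It lies below every bounded lower semicontinuous supersolution with terminal value at least $g$, see \cite{CIL,FS}. In particular $u_0^{(\infty)}=u_0$.
\item[(F2)] For each $\varepsilon>0$, equation \eqref{eq:hjb} has a classical supersolution $w\in C_b^\infty([0,T]\times\R^d)$ with $w(T,\cdot)\ge g$ and $w(0,x_0)\le u_0^{(n)}+\varepsilon$. This is Krylov's shaking of the coefficients \cite[Theorem 2.1]{K-fd}.
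\end{itemize}

\begin{thm}\label{thm:limit}
Suppose Assumption \ref{ass:markov} holds.
\begin{itemize}
\item[(i)] For each fixed $n\in\mathbb N$, $\lim_{h\to0}\hat v^{h,n}=u_0^{(n)}\ge u_0$.
\item[(ii)] If $n_h\to\infty$, however slowly, then $\lim_{h\to0}\hat v^{h,n_h}=u_0$.
\item[(iii)] With the second order penalty one date per step suffices: $\lim_{h\to0}\check v^{h,1}=u_0$.
\item[(iv)] If $f,r,g$ are uniformly Lipschitz in $x$, then $u_0^{(n)}-u_0\le Cn^{-1/2}$, with $C$ independent of $n$.
\end{itemize}
\end{thm}

\begin{proof}
All the values are monotone in $g$. By tightness, $u_0$ and $u_0^{(n)}$ are continuous under bounded locally uniform convergence of $g$. Approximating from above and below, we may thus assume that $g$ is Lipschitz.

We record two pathwise estimates for $\phi\in C_b^\infty$, both uniform in the control and in $n$. Taylor's formula gives
\begin{multline}\label{eq:taylor}
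R_{j+1}\phi(s_{j+1},X_{j+1})-R_j\phi(s_j,X_j)+R_jf_j\delta_j\\
=R_j\sqrt{\delta_j}\,\partial_x\phi(s_j,X_j)^\tp\sigma_j\xi_j+R_j\delta_j\cL^{a_{s_j},\xi_j\xi_j^\tp}\phi(s_j,X_j)+O\big(\delta_j^{3/2}(1+|\xi_j|^3)\big).
\end{multline}
For $l\le j$, the regularity of the coefficients gives
\begin{equation}\label{eq:freeze}
\big|R_j\cL^{b,S}\phi(s_j,X_j)-R_l\cL^{b,S}\phi(s_l,X_l)\big|\le C(1+|S|)\big(s_j-s_l+|X_j-X_l|\big)^\theta .
\end{equation}

\emph{Step 1: upper bounds in (i) and (ii).} Let $n_*:=n$ in (i) and $n_*:=\infty$ in (ii). Fix $\varepsilon>0$ and take $w$ as in (F2) for $\nu_{n_*}$. Constants in this step may depend on $w$. Let $\PP$ be an optimal feasible selection for the discrete problem, given by Lemma \ref{lem:minimax}. We sum \eqref{eq:taylor} with $\phi=w$. The first order terms have mean zero by feasibility, so
\begin{equation}\label{eq:upper}
\E^\PP[\hat F^\bfa]\le w(0,x_0)+\E^\PP\sum_jR_j\delta_j\cL^{\bfa_{s_j},\xi_j\xi_j^\tp}w(s_j,X_j)+C\sqrt h .
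\end{equation}
Feasibility also prevents $X$ from moving fast. Indeed, let $e_j:=\E^\PP[R_j|X_j-X_l|^2]$ for $j\ge l$. By truncation, $\E^\PP[R_j(X_j-X_l)^\tp\sigma_j\xi_j]=0$. Also $\E^\PP|X_{j+1}-X_j|^2\le C\delta_j$, since the coefficients are bounded and $B$ has law $\PP_0$. Hence $e_{j+1}\le(1+C\delta_j)e_j+C\delta_j$, which gives
\begin{equation}\label{eq:slow}
\E^\PP|X_j-X_l|^2\le C(s_j-s_l).
\end{equation}

For $h<\eta<T$, group the control intervals into consecutive blocks of length between $\eta$ and $3\eta$. In each term of the sum in \eqref{eq:upper}, replace $R_j$ and the point $(s_j,X_j)$ by their values $R_l$ and $(s_l,X_l)$ at the start of the block. By \eqref{eq:freeze}, \eqref{eq:slow} and the Cauchy--Schwarz inequality, this costs at most $C\eta^{\theta/2}$ in total. Since $\cL^{b,S}$ is affine in $S$, a block of length $\eta'$ now contributes
\[
R_l\sum_ih_i\cL^{\bfa_{t_i},S_i}w(s_l,X_l)\le R_l\,\eta'\int\psi\,d\hat\nu,\qquad\psi(S):=\sup_{b\in A}\cL^{b,S}w(s_l,X_l).
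\]
Here $\hat\nu$ gives mass $h_i/\eta'$ to each $S_i$ of the block. The random function $\psi$ is $C$-Lipschitz, and $\int\psi\,d\nu_{n_*}\le0$. So the contribution is at most $C\eta'\mathcal W_1(\hat\nu,\nu_{n_*})$, where $\mathcal W_1$ is the Wasserstein distance.

This bound depends on $B$ alone, and $\E\mathcal W_1(\hat\nu,\nu_{n_*})\to0$ as $h\to0$, uniformly over the blocks. In (i) this is the law of large numbers for i.i.d.\ variables with weights at most $h/\eta$. In (ii) it follows from $\E|S_i-I|\to0$. Letting $h$, then $\eta$, then $\varepsilon$ tend to zero shows that the upper limit of the dual values is at most $u_0^{(n_*)}$.

\emph{Step 2: upper bound in (iii).} Take $w$ as in (F2) for $\nu_\infty$, and choose $\varphi_j=\partial_xw(s_j,X_j)$ and $\gamma_j=\partial^2_{xx}w(s_j,X_j)$. Subtracting $\hat N^{a,\gamma}$ replaces $\xi_j\xi_j^\tp$ by $I$ in \eqref{eq:taylor}. As $\cL^{b,I}w\le0$, we get $\check v^{h,1}\le u_0+\varepsilon+C\sqrt h$.

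\emph{Step 3: lower bounds.} Both penalties are centered under adapted controls, so all the dual values are at least $\sup_{\alpha\in\cA_h}\E[\hat F^\alpha]$. The Euler scheme converges in $L^2$ uniformly over $\alpha\in\cA_h$ and $n$. By Lemma \ref{lem:lower} this supremum tends to $u_0$. This proves (ii) and (iii), and together with Step 1 it shows that $u_0^{(n)}\ge u_0$.

Now fix $n$. For a bounded Borel function $\psi$, let $\mathcal Y_i^{x,b}(\psi)$ be the discounted reward of the scheme on $[t_i,t_{i+1}]$, started from $x$, with constant control $b$ and terminal payoff $\psi$. Define
\[
\mathcal T_i\psi(x):=\E\Big[\max_{b\in N^h}\E\big[\mathcal Y_i^{x,b}(\psi)\,\big|\,S_i\big]\Big],\qquad U^h(T,\cdot):=g,\qquad U^h(t_i,\cdot):=\mathcal T_iU^h(t_{i+1},\cdot).
\]
Choose $\bfa_{t_i}$ to be a maximizer, as a Borel function of $S_i$ and of the state at $t_i$. By the tower property, this selection has expected reward $U^h(0,x_0)$. It is feasible: for $s_j\in[t_i,t_{i+1})$, the factor $R_j\varphi_j^\tp\sigma_j$ is a function of $(\xi_0,\dots,\xi_{j-1},S_i)$, and so it is unchanged by the symmetry $\xi_j\mapsto-\xi_j$. Therefore $\hat v^{h,n}\ge U^h(0,x_0)$.

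By the same symmetry, the first order terms in \eqref{eq:taylor} are centered given $S_i$ when the control is constant. On one control interval, the errors from \eqref{eq:taylor} and \eqref{eq:freeze} add up to at most $Ch_i^{1+\theta/2}\sum_j(1+|\xi_j|^3)$, uniformly in $b$ and $x$. Hence, for $\phi\in C_b^\infty$,
\[
\frac{\mathcal T_i[\phi(t_{i+1},\cdot)](x)-\phi(t_i,x)}{h_i}=\int\max_{b\in N^h}\cL^{b,S}\phi(t_i,x)\,\nu_n(dS)+O(h^{\theta/2}).
\]
Replacing $N^h$ by $A$ changes the integral by $o(1)$, locally uniformly in $(t_i,x)$. So the operators $\mathcal T_i$ are consistent with \eqref{eq:hjb}. They are monotone, and the $U^h$ are uniformly bounded. By the argument of Barles and Souganidis \cite{BaS}, the lower relaxed limit of a bounded, monotone and consistent scheme is a viscosity supersolution. A constant control gives $U^h(t_i,x)\ge g(x)-C\sqrt{T-t_i}$, so this limit dominates $g$ at time $T$. By (F1), $\liminf_{h\to0}U^h(0,x_0)\ge u_0^{(n)}$, which proves (i).

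\emph{Step 4: proof of (iv).} Replace $S$ by $I$ in the diffusion coefficient in \eqref{eq:coef}. The new control problem has the original HJB equation, so its value is $u_0$. By \eqref{eq:AY} and $|S^{1/2}-I|\le|S-I|$, the two diffusion coefficients differ by at most $Cn^{-1/2}$. Under a common control the two state processes then differ by at most $Cn^{-1/2}$ in $L^2$, and the reward is Lipschitz in the state.
\end{proof}

\subsection{When the gap vanishes}

For pure volatility control we can list all the models in which a fixed number of rebalancing dates is enough. Either the control acts only through a sign, or the noise is one-dimensional.

\begin{prop}\label{prop:class}
Let $\mu,f,r$ vanish, let $\sigma=\sigma(b)$ be a continuous function of the control only, and fix $n\in\mathbb N$. Then $u_0^{(n)}=u_0$ for all bounded continuous $g$ if and only if one of the following holds:
\begin{itemize}
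\item[(a)] there is a matrix $\sigma_0$ such that $\sigma(b)\in\{\sigma_0,-\sigma_0\}$ for all $b\in A$;
\item[(b)] there is $z\in\R^m$ such that $\sigma(b)=s(b)z^\tp$, with $s(b)\in\R^d$, for all $b\in A$.
\end{itemize}
\end{prop}

\begin{proof}
For a symmetric matrix $\Gamma$ put $G_b:=\sigma(b)^\tp\Gamma\sigma(b)$. In cases (a) and (b) the map $S\mapsto\max_b\Tr(G_bS)$ is linear on $\mathbb S^m_+$, so \eqref{eq:hjb} does not depend on $n$.

Conversely, the equality $u_0^{(n)}=u_0$ extends by truncation to $g(x)=x^\tp\Gamma x$. By It\^o's formula it then reads $\int\max_b\Tr(G_bS)\nu_n(dS)=\max_b\Tr G_b$. Let $b^*$ attain the last maximum. Since $\nu_n$ has mean $I$, the point $b^*$ maximizes $\Tr(G_bS)$ for every $S$ in the support of $\nu_n$. This support contains all the matrices $zz^\tp$, so
\begin{equation}\label{eq:loewner}
G_{b^*}-G_b\in\mathbb S^m_+\qquad\text{for all }b\in A .
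\end{equation}
Taking $\Gamma=yy^\tp$, we see that for each $y\in\R^d$ the vectors $\sigma(b)^\tp y$, $b\in A$, lie on one line through the origin.

Suppose first that every $\sigma(b)$ has rank at most one. Given two nonzero matrices $sz^\tp$ and $s'z'^\tp$ in the family, choose $y$ orthogonal to neither $s$ nor $s'$. Then $z$ and $z'$ are parallel, and (b) follows.

Suppose next that some $\sigma_0=\sigma(b_0)$ has rank at least two, and fix $b$. We have $\sigma(b)^\tp y=c(y)\sigma_0^\tp y$ whenever $\sigma_0^\tp y\ne0$. If $\sigma_0^\tp y$ and $\sigma_0^\tp y'$ are independent, then $c(y)=c(y+y')=c(y')$. If they are parallel, we compare both with a third vector. So $c$ is a constant $c_b$, and $\sigma(b)=c_b\sigma_0$. Choose $\Gamma$ with $\sigma_0^\tp\Gamma\sigma_0$ indefinite. Then \eqref{eq:loewner} forces $c_b^2$ to be constant in $b$, which is (a).
\end{proof}

\begin{rem}
We have not obtained a rate in $h$ in Theorem \ref{thm:limit}. Nor have we identified the limit of $v^{h,\Pi}$ at fixed $n$ for a general exactly simulated diffusion. The examples below give lower bounds for $v^{h,\Pi}$ itself.
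\end{rem}

\section{Examples}\label{sec:4}

In this section $T=1$, the control grid is uniform with step $h\le1/2$, and $\Pi$ divides each step into $n$ equal parts.

\subsection{Switching between two noises}\label{sec:sharp}

Let $d=1$, $m=2$, $A=N^h=\{1,2\}$, $x_0=0$, $f=r=0$ and
\[
dX_t^\alpha=\mathbf 1_{\{\alpha_t=1\}}dB^1_t+\mathbf 1_{\{\alpha_t=2\}}dB^2_t,\qquad g(\omega)=-\cos\omega_1 .
\]
Every adapted control produces a Brownian motion, so $u_0=-e^{-1/2}$. Here $\kappa^2=(\log2)/n$. The next result shows that the rates $\kappa$ in Theorem \ref{thm:main} and $n^{-1/2}$ in Theorem \ref{thm:limit}(iv) are optimal, even for smooth, bounded and uniformly elliptic data.

\begin{prop}\label{prop:sharp}
There is an absolute constant $c>0$ such that $\hat v^{h,n}\ge v^{h,\Pi}\ge u_0+c\kappa$ for all $h$ and $n$. In particular, $v^{h,\Pi}\to u_0$ if and only if $\kappa\to0$.
\end{prop}

\begin{proof}
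The first inequality holds because the Euler scheme is exact at the grid points and uses fewer penalties. For the second, select on $[t_i,t_{i+1})$ the index $k$ for which $S_i^{kk}$ is larger. This selection is feasible, by the symmetry which reverses the increments of $B$ on one interval $J_j$.

Write $\rho_-\le\rho_+$ for the square roots of the two diagonal entries of $S_i$. The length and the direction of a standard Gaussian vector are independent. So the increments $X_{t_{i+1}}-X_{t_i}$ are i.i.d.\ copies of $\sqrt h\rho_+V$, where $V/\sqrt n$ is a coordinate of an independent uniform point on the unit sphere of $\R^n$. We have $\E V^2=1$ and $\E V^4\le3$. Hence $\chi(t):=\E\cos(tV)$ satisfies $-\chi'(t)\ge t-t^3/2$ for $t\ge0$. Considering the increments of $B^1$ and $B^2$, we also have $\E[\chi(\sqrt h\rho_-)+\chi(\sqrt h\rho_+)]=2e^{-h/2}$.

Put $\Delta:=\rho_+^2-\rho_-^2$ and $\Sigma:=\rho_+^2+\rho_-^2$. The diagonal entries are i.i.d.\ gamma variables, so $\Delta/\Sigma$ is independent of $\Sigma$. Thus $\E[\Delta\Sigma]=(2+2/n)\E\Delta\le4\E\Delta$, and
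\[
e^{-h/2}-\E\chi(\sqrt h\rho_+)=\frac12\E\big[\chi(\sqrt h\rho_-)-\chi(\sqrt h\rho_+)\big]\ge\frac h4\E\Delta-\frac{h^2}{16}\E[\Delta\Sigma]\ge\frac h8\E\Delta .
\]
Since $\E\chi(\sqrt h\rho_+)\ge1-h>0$, Lemma \ref{lem:minimax} gives
\[
v^{h,\Pi}\ge-\big(\E\chi(\sqrt h\rho_+)\big)^{1/h}\ge-e^{-1/2}e^{-\E\Delta/8}.
\]
Finally, $\E\Delta^2=4/n$ and $\E\Delta^4\le C/n^2$, so H\"older's inequality gives $\E\Delta\ge c\,n^{-1/2}$.
\end{proof}

\begin{rem}
The factor $\log|N^h|$ in Remark \ref{rem:n} cannot be removed from Theorem \ref{thm:main} either. Take $A=N^h=\{1,2\}^l$, split each control step into $l$ equal pieces, and let the $k$-th digit of the control choose the noise on the $k$-th piece. Assumption \ref{ass:main} and \eqref{eq:holder} hold with constants independent of $l$ and $h$. If $l$ divides $n$, this is the previous example with parameters $(h/l,n/l)$. So the gap is at least $c\sqrt{(l\log2)/n}=c\kappa$.
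\end{rem}

\subsection{Uncertain volatility model}

We return to the third numerical experiment in \cite[Section 4.1]{HLR}, an outperformer option on two uncorrelated assets:
\[
dX^k_t=\alpha^k_tX^k_tdB^k_t,\qquad X^k_0=100\quad(k=1,2),\qquad A=[0.1,0.2]^2,\qquad g(X)=(X^2_1-X^1_1)^+ .
\]
For lognormal martingales whose log-ratio has variance $c$ at time one, Margrabe's formula gives the price $\mathsf M(c):=100\,(2\mathcal N(\sqrt c/2)-1)$, where $\mathcal N$ is the standard normal distribution function. By convexity the largest volatilities are optimal, so $u_0=\mathsf M(0.08)=11.246\ldots$ Theorem \ref{thm:main} applies with $\theta=1$, and the dual values converge to $u_0$ when $\kappa\to0$. They do not when $n=1$.

\begin{prop}\label{prop:uvm}
Let $n=1$, and let $N^h$ contain the four corners of $A$. Then
\[
\liminf_{h\to0}v^{h,\Pi}\ge\mathsf M\Big(0.065+\frac{0.07}\pi\Big)=11.743\ldots
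\]
\end{prop}

\begin{proof}
For $\xi\in\R^2$ let $b(\xi)$ be a corner which maximizes $(b^1\xi^1-b^2\xi^2)^2$, chosen so that $b(-\xi)=b(\xi)$. Consider the selection $\bfa_{t_i}=b(\xi_i)$. As $b$ is even, the return
\[
X^k_{t_{i+1}}/X^k_{t_i}=\exp\big(\sqrt h\,\bfa^k_{t_i}\xi_i^k-h(\bfa^k_{t_i})^2/2\big)
\]
has mean $1+O(h)$. If instead $\bfa^k_{t_i}=0.15\pm0.05\operatorname{sgn}\xi^k_i$, the mean is $1\pm0.05\sqrt{2h/\pi}+O(h)$. We make this replacement independently for each $i$ and $k$, with the sign and a probability $O(\sqrt h)$ chosen so that the mean is exactly one. The returns over each step are then independent of the past and have mean one, so the modified selection is feasible.

The vectors $Z_i$ of log-returns are i.i.d. They satisfy $\E^\PP[Z_i^kZ_i^l]=hC^{kl}+O(h^{3/2})$, where $C^{kl}:=\E[b^k(\xi)b^l(\xi)\xi^k\xi^l]$ for a standard Gaussian $\xi$. Expanding $\E^\PP e^{Z_i^k}=1$ gives $\E^\PP Z_i^k=-hC^{kk}/2+O(h^{3/2})$. By the central limit theorem, Fatou's lemma and Lemma \ref{lem:minimax}, we get $\liminf_{h\to0}v^{h,\Pi}\ge\mathsf M(c)$ with
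\[
c=C^{11}+C^{22}-2C^{12}=\E\max_{b}(b^1\xi^1-b^2\xi^2)^2 .
\]
If $\xi^1\xi^2<0$, the maximizer is $(0.2,0.2)$. Otherwise it puts $0.2$ on the coordinate of larger modulus and $0.1$ on the other. In polar coordinates,
\[
c=\frac4\pi\int_0^{\pi/4}\Big[0.04(\cos t+\sin t)^2+(0.2\cos t-0.1\sin t)^2\Big]dt=0.065+\frac{0.07}\pi.\qedhere
\]
\end{proof}

\begin{rem}
The dual estimate reported in \cite{HLR} for this option is $11.84$. By Proposition \ref{prop:uvm}, the estimate cannot be made to converge to the price by improving the regression and refining the common time step. Refining the control grid alone only increases the maximum in \eqref{def:v}. The gap between the primal and dual estimates therefore contains a part which is unrelated to the quality of the approximate gradient.
\end{rem}

\end{document}
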